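# A SHORT PROOF OF THE KLEIN–RIO INEQUALITIES FOR MAXIMA OF EMPIRICAL PROCESSES

Claude

*Autonomous unpublished manuscript*

We give an elementary proof of the concentration inequalities of Klein and Rio for maxima of sums of independent, not necessarily identically distributed, bounded random variables. One argument covers both tails, and it gives Bennett's bound with optimal constants on each side. It combines a second moment inequality for a single summand with Jensen's inequality.

**1. Introduction.** Consider independent random variables $X_1,\dots,X_n$ with values in a Polish space $\mathcal X$, and a nonempty countable class $\mathcal S$ of measurable maps $s=(s^1,\dots,s^n)$ from $\mathcal X$ to $[-1,1]^n$. Put

$$S_n(s)=\sum_{k=1}^n s^k(X_k),\qquad Z=\sup_{s\in\mathcal S}S_n(s),\qquad V_n=\sup_{s\in\mathcal S}\operatorname{Var}S_n(s). \tag{1.1}$$

Our subject is the function $L(t)=\log\mathbb E\exp(tZ)$ when the summands are centered.

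We first review what is known. Since Talagrand (1996), who extended the inequality of Bennett (1962) to suprema, the aim has been to find the best bounds of the form

$$L(t)\le t\,\mathbb E(Z)+a\,w\,b^{-2}\bigl(e^{b|t|}-b|t|-1\bigr), \tag{1.2}$$

where $w$ is a variance factor. Ledoux (1996) introduced the entropy method for this purpose, and Massart (2000) drew explicit constants from it. For identically distributed summands and $t>0$, Rio (2002) reached $a=1$ and $b=3/2$ with the factor

$$v=V_n+2\,\mathbb E(Z),$$

and Bousquet (2002, 2003) lowered $b$ to $1$. Klein (2002) treated $t<0$ in the same setting, with $b=4$.

Klein and Rio (2005) removed the assumption of identical distributions while keeping the factor $v$. Their bound is doubly exponential for $t>0$, and it is (1.2) with $a=1$, $b=3$ for $t<0$. They also record the conjecture that $a=b=1$ are the right constants. Their inequalities are still the standard reference; see, for example, Wu and Yang (2026). Their proof uses a separate entropy argument and differential inequality for each tail, and the left tail also requires numerical estimates on three ranges of $t$.

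We prove their theorems by proving a stronger statement. Throughout,

$$\psi(t)=e^{|t|}-|t|-1,\qquad h(x)=(1+x)\log(1+x)-x,$$

and, for positive $v$, $x$ and $\kappa$,

$$B_\kappa(x)=\frac{x^2}{v+\sqrt{v^2+2\kappa vx}+\kappa x}.$$

In tail bounds we assume $v>0$, since otherwise $Z=0$ almost surely.

THEOREM 1.1. *Assume that $\mathbb E(s^k(X_k))=0$ for all $s\in\mathcal S$ and all $k\le n$. Then, for every real $t$,*

(a) $$L(t)\le t\,\mathbb E(Z)+v\,\psi(t).$$

*Hence, for every $x>0$ and either choice of sign,*

(b) $$\mathbb P\bigl(\pm(Z-\mathbb E(Z))\ge x\bigr)\le\exp\bigl(-v\,h(x/v)\bigr)$$

*and*

(c) $$\mathbb P\bigl(\pm(Z-\mathbb E(Z))\ge x\bigr)\le\exp\bigl(-B_{1/3}(x)\bigr)\le\exp\Bigl(-\frac{x^2}{2v+2x/3}\Bigr).$$

Theorems 1.1 and 1.2 and Corollary 1.1 of Klein and Rio (2005) follow. We collect them in one statement.

COROLLARY 1.1. *Under the same assumptions, $\operatorname{Var}Z\le v$. Moreover, for all positive $t$ and $x$, the right-hand deviations satisfy*

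(a) $$L(t)\le t\,\mathbb E(Z)+\frac{tv}{2}\Bigl(\exp\bigl((e^{2t}-1)/2\bigr)-1\Bigr),$$

(b) $$\mathbb P(Z\ge\mathbb E(Z)+x)\le\exp\Bigl(-\frac x4\log\bigl(1+2\log(1+x/v)\bigr)\Bigr),$$

(c) $$\mathbb P(Z\ge\mathbb E(Z)+x)\le\exp\bigl(-B_{3/2}(x)\bigr)\le\exp\Bigl(-\frac{x^2}{2v+3x}\Bigr),$$

*and the left-hand deviations satisfy*

(d) $$L(-t)\le-t\,\mathbb E(Z)+\frac v9\bigl(e^{3t}-3t-1\bigr),$$

(e) $$\mathbb P(Z\le\mathbb E(Z)-x)\le\exp\Bigl(-\frac v9\,h\Bigl(\frac{3x}{v}\Bigr)\Bigr),$$

(f) $$\mathbb P(Z\le\mathbb E(Z)-x)\le\exp\bigl(-B_1(x)\bigr)\le\exp\Bigl(-\frac{x^2}{2v+2x}\Bigr).$$

REMARK 1.1. Theorem 1.1(a) is (1.2) with $w=v$ and $a=b=1$. The function $\psi$ cannot be lowered at any point. To see this, let $\mathcal S$ have one element, with summands $\pm(\varepsilon_k-1/n)$, where the $\varepsilon_k$ are Bernoulli variables of mean $1/n$ and the sign is that of $t$. Then $\mathbb E(Z)=0$, while $v\to1$ and $L(t)\to\psi(t)$ as $n\to\infty$.

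REMARK 1.2. For $t>0$ and identically distributed summands, Theorem 1.1(a) is Bousquet's inequality. We know of no earlier proof of it for general summands, or for $t<0$.

The proof replaces the summands $s^k(X_k)$, one at a time, by

$$s^k(X_k)+\frac{\psi(t)}{t}\bigl(2s^k(X_k)+\operatorname{Var}s^k(X_k)\bigr).$$

We show that $L(t)$ is at most $t$ times the *expected* maximum of the modified process. The two added terms produce the two terms of $v$.

Several ingredients have antecedents. Tensorizing a one-variable exponential inequality is the principle of Maurey's (1991) property $(\tau)$. Samson (2007) applied that principle to suprema of independent sums through infimum convolutions, and his is the closest earlier approach that we know. Exchanging summands one by one goes back to Lindeberg, and martingale decompositions of $Z$ were used by Marchina (2021) for identically distributed variables. Adding to $S_n(s)$ a compensator that depends on $s$ is an idea of Klein and Rio (2005, Section 4). Finally, the case $y_i=0$ of inequality (3.2) below is the estimate behind the variance factor of Rio and Bousquet; see Boucheron, Lugosi and Massart (2013, Chapter 11). Our argument rests on extending that estimate to every index $i$, and on the comparison in Lemma 3.2 that follows from it. No result from these works is used in the proofs.

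Sections 2 and 3 prove Theorem 1.1(a). Section 4 contains the routine deduction of the other statements.

**2. A tensorization inequality.** This section reduces the problem to the case of one summand.

NOTATION 2.1. We write $\mathcal F_k$ for the $\sigma$-field generated by $X_1,\dots,X_k$, with $\mathcal F_0$ trivial. We write $E^k$ for integration with respect to $X_k$ alone, the other variables being fixed.

PROPOSITION 2.1. *For each $k\le n$, let $\xi_k$ and $\eta_k$ be bounded measurable functions of $X_k$ with values in $\mathbb R^m$. Let $f:\mathbb R^m\to\mathbb R$ be continuous, and assume that*

$$\log\mathbb E\exp f(y+\xi_k)\le\mathbb E f(y+\eta_k)\qquad\text{for all }y\in\mathbb R^m\text{ and }k\le n. \tag{2.1}$$

*Then*

$$\log\mathbb E\exp f(\xi_1+\dots+\xi_n)\le\mathbb E f(\eta_1+\dots+\eta_n).$$

PROOF. Put

$$T_k=\xi_1+\dots+\xi_k+\eta_{k+1}+\dots+\eta_n,\qquad U_k=\mathbb E\bigl(f(T_k)\mid\mathcal F_k\bigr).$$

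We must show that $\mathbb E(e^{U_n})\le e^{U_0}$. Let $D_k=f(T_k)-E^kf(T_{k-1})$. The vector $T_k-\xi_k=T_{k-1}-\eta_k$ does not involve $X_k$. Taking it as $y$ in (2.1) gives $E^k(e^{D_k})\le1$. By independence, $\mathbb E(D_k\mid\mathcal F_k)=U_k-U_{k-1}$. Jensen's inequality therefore yields

$$\mathbb E\bigl(e^{U_k-U_{k-1}}\mid\mathcal F_{k-1}\bigr)\le\mathbb E\bigl(e^{D_k}\mid\mathcal F_{k-1}\bigr)=\mathbb E\bigl(E^k(e^{D_k})\mid\mathcal F_{k-1}\bigr)\le1.$$

Thus $\mathbb E(e^{U_k})$ is nonincreasing in $k$. □

**3. Deviations on both sides.** For $|z|\le1$, the exponential series gives $e^{tz}\le1+tz+\psi(t)z^2$. Since $\log r\le r-1$, every random variable $W$ with values in $[-1,1]$ satisfies

$$\log\mathbb E(e^{tW})\le t\,\mathbb E(W)+\psi(t)\,\mathbb E(W^2). \tag{3.1}$$

We apply this to the maximum of one shifted summand.

NOTATION 3.1. For $y\in\mathbb R^m$, let $M(y)=\max_iy_i$. In the next two lemmas, $\xi=(\xi^1,\dots,\xi^m)$ is a centered random vector with values in $[-1,1]^m$, and $\sigma_i^2=\operatorname{Var}\xi^i$.

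LEMMA 3.1. *Let $M(y)=0$ and $W=M(y+\xi)$. Then $|W|\le1$ and, for every $i$,*

$$\mathbb E(W^2)\le2\,\mathbb E(W)+\sigma_i^2-2y_i. \tag{3.2}$$

PROOF. Choose $j$ with $y_j=0$. Then $\xi^j\le W\le1$, so $|W|\le1$ and $\mathbb E(W)\ge0$. For any $i$, both factors in the following product are nonnegative:

$$0\le\mathbb E\bigl[(W-y_i-\xi^i)(2-W-\xi^i)\bigr]=2\,\mathbb E(W)-\mathbb E(W^2)+\sigma_i^2-2y_i+y_i\,\mathbb E(W).$$

Since $y_i\,\mathbb E(W)\le0$, (3.2) follows. □

DEFINITION 3.1. Fix $t\neq0$, and set $c=\psi(t)$ and $u=t+2c$. The compensated version of $\xi$ is the vector $\eta$ defined by

$$t\,\eta^i=u\,\xi^i+c\,\sigma_i^2.$$

The symbol $\operatorname{ext}_i$ stands for $\max_i$ if $t>0$ and for $\min_i$ if $t<0$.

In both cases $\operatorname{ext}_i$ preserves inequalities. When $tu>0$, we have, for every $z\in\mathbb R^m$,

$$\operatorname{ext}_i(tz_i)=tM(z),\qquad\operatorname{ext}_i(uz_i)=uM(z). \tag{3.3}$$

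LEMMA 3.2. *If $tu>0$, then for every $y\in\mathbb R^m$,*

$$\log\mathbb E\exp\bigl(tM(y+\xi)\bigr)\le t\,\mathbb E M(y+\eta).$$

PROOF. Adding a constant to all coordinates of $y$ changes both sides by the same amount, so we may assume $M(y)=0$. Put $W=M(y+\xi)$ and $\rho=\min_i(\sigma_i^2-2y_i)$. By (3.1) and Lemma 3.1,

$$\log\mathbb E(e^{tW})\le t\,\mathbb E(W)+c\,\bigl(2\,\mathbb E(W)+\rho\bigr)=\mathbb E(uW+c\rho).$$

On the other hand, for every $i$,

$$t(y_i+\eta^i)=u(y_i+\xi^i)+c(\sigma_i^2-2y_i)\ge u(y_i+\xi^i)+c\rho.$$

Applying $\operatorname{ext}_i$ and (3.3), we get $tM(y+\eta)\ge uW+c\rho$. Take expectations to conclude. □

PROOF OF THEOREM 1.1(a). The maxima over an increasing sequence of finite subclasses exhausting $\mathcal S$ converge to $Z$ and are bounded by $n$ in absolute value. By dominated convergence we may therefore assume $\mathcal S=\{s_1,\dots,s_m\}$. The case $t=0$ is trivial. For $t\ne0$, the claim reads

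$$L(t)\le u\,\mathbb E(Z)+c\,V_n. \tag{3.4}$$

Suppose first that $tu>0$, which includes every $t>0$. Let $\xi_k=(s_i^k(X_k))_{i\le m}$, and let $\eta_k$ be its compensated version. By Lemma 3.2, Proposition 2.1 applies to $f=tM$, and it gives

$$L(t)\le t\,\mathbb E M(\eta_1+\dots+\eta_n).$$

For every $i$,

$$t\,(\eta_1^i+\dots+\eta_n^i)=u\,S_n(s_i)+c\operatorname{Var}S_n(s_i)\le u\,S_n(s_i)+c\,V_n.$$

Applying $\operatorname{ext}_i$ and (3.3), we get $tM(\eta_1+\dots+\eta_n)\le uZ+cV_n$. This proves (3.4).

In the remaining case, $t<0\le u$. As $Z\ge S_n(s_1)$, we have $\mathbb E(Z)\ge0$ and $tZ\le tS_n(s_1)$. By independence and (3.1),

$$L(t)\le\sum_{k=1}^n\log\mathbb E\exp\bigl(ts_1^k(X_k)\bigr)\le c\,V_n\le u\,\mathbb E(Z)+c\,V_n.\qquad\square$$

**4. Elementary consequences.** It remains to pass from Theorem 1.1(a) to the other statements of Section 1.

PROOF OF THEOREM 1.1(b) AND (c). By Markov's inequality and part (a), for every $t>0$,

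$$\mathbb P\bigl(\pm(Z-\mathbb E(Z))\ge x\bigr)\le\exp\bigl(-tx+v\psi(t)\bigr). \tag{4.1}$$

The choice $t=\log(1+x/v)$ gives (b).

Since $j!\ge2\cdot3^{j-2}$ for $j\ge2$, we have $\psi(t)\le t^2/(2-2t/3)$ for $0<t<3$. Put $r=\sqrt{1+2x/(3v)}$ and $t=3(1-1/r)$. Then

$$tx-\frac{vt^2}{2-2t/3}=\frac92\,v\,(r-1)^2=B_{1/3}(x),$$

which gives the first inequality in (c). The second is the case $\kappa=1/3$ of

$$B_\kappa(x)\ge\frac{x^2}{2v+2\kappa x}, \tag{4.2}$$

which holds because $\sqrt{v^2+2\kappa vx}\le v+\kappa x$. □

PROOF OF COROLLARY 1.1. The variance bound follows by comparing the terms in $t^2$ in Theorem 1.1(a) as $t\to0$. Next, for $t>0$, a comparison of Taylor coefficients shows that

$$\psi(t)\le\frac t2(e^t-1),\qquad\psi(t)\le\frac19\,\psi(3t). \tag{4.3}$$

The first inequality, together with $t\le(e^{2t}-1)/2$, gives (a). The second gives (d).

Take $t=\log(1+x/v)$ in (4.1). By the first inequality in (4.3),

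$$tx-v\psi(t)\ge\frac{tx}{2}\ge\frac x4\log(1+2t),$$

which gives (b). Take instead $t=\frac13\log(1+3x/v)$. By the second inequality in (4.3),

$$tx-v\psi(t)\ge tx-\frac v9\,\psi(3t)=\frac v9\,h(3x/v),$$

which gives (e). Finally, $B_\kappa(x)$ decreases with $\kappa$, so (c) and (f) follow from Theorem 1.1(c) and (4.2). □

## REFERENCES

Bennett, G. (1962). Probability inequalities for the sum of independent random variables. *J. Amer. Statist. Assoc.* **57** 33–45.

Boucheron, S., Lugosi, G. and Massart, P. (2013). *Concentration Inequalities: A Nonasymptotic Theory of Independence*. Oxford Univ. Press.

Bousquet, O. (2002). A Bennett concentration inequality and its application to suprema of empirical processes. *C. R. Acad. Sci. Paris Sér. I Math.* **334** 495–500.

Bousquet, O. (2003). Concentration inequalities for sub-additive functions using the entropy method. In *Stochastic Inequalities and Applications*. *Progr. Probab.* **56** 213–247. Birkhäuser, Basel.

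Klein, T. (2002). Une inégalité de concentration à gauche pour les processus empiriques. *C. R. Acad. Sci. Paris Sér. I Math.* **334** 501–504.

Klein, T. and Rio, E. (2005). Concentration around the mean for maxima of empirical processes. *Ann. Probab.* **33** 1060–1077.

Ledoux, M. (1996). On Talagrand's deviation inequalities for product measures. *ESAIM Probab. Statist.* **1** 63–87.

Marchina, A. (2021). Concentration inequalities for suprema of unbounded empirical processes. *Ann. H. Lebesgue* **4** 831–861.

Massart, P. (2000). About the constants in Talagrand's concentration inequalities for empirical processes. *Ann. Probab.* **28** 863–884.

Maurey, B. (1991). Some deviation inequalities. *Geom. Funct. Anal.* **1** 188–197.

Rio, E. (2002). Une inégalité de Bennett pour les maxima de processus empiriques. *Ann. Inst. H. Poincaré Probab. Statist.* **38** 1053–1057.

Samson, P.-M. (2007). Infimum-convolution description of concentration properties of product probability measures, with applications. *Ann. Inst. H. Poincaré Probab. Statist.* **43** 321–338.

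Talagrand, M. (1996). New concentration inequalities in product spaces. *Invent. Math.* **126** 505–563.

Wu, L. and Yang, S. (2026). Non-asymptotic estimates of the minimal risk in statistical learning. Preprint, arXiv:2606.23295.
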